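\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WI}{W_{\mathrm{I}}}
\newcommand{\WII}{W_{\mathrm{II}}}

\begin{document}

\title{Height and trunk of knots in thin position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns two quantities read off from a thin position of a knot, the height and the trunk.

First, for any integers $a,b\ge 6$, we construct a knot of height $a$ whose connected sum with every two-bridge knot has height $b$, and likewise for the min-height. This disproves both the upper and the lower bound conjectured by Blair and Ozawa.

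Next, we show that the gap between the height and the min-height takes every non-negative integer value, which proves another of their conjectures.

Finally, we give knots whose trunk is not attained by any thin position.
\end{abstract}

\maketitle

\section{Introduction}

Let $h:S^3\to\mathbb{R}$ be the standard height function, with level spheres $\Sigma_t=h^{-1}(t)$. A thin position of a knot minimizes a sum taken over all levels. We ask how far this sum controls the number of thick levels and the size of the largest one.

\subsection{Height of knots}
A \emph{position} of a knot $K$ is an embedding $\gamma$ of this knot type such that $h|_\gamma$ is Morse with distinct critical values. We write $\beta(\gamma)$ for its number of maxima, whose least value is the bridge number $\beta(K)$. Take one level sphere between each two consecutive critical values, and add up their numbers of intersections with $\gamma$. The sum is Gabai's \emph{width} $w(\gamma)$ (\cite{G}). Its least value is $w(K)$, and a position attaining it is \emph{thin}. For connected sums,
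\begin{equation}\label{widthsum}
\max\{w(K_1),w(K_2)\}\le w(K_1\# K_2)\le w(K_1)+w(K_2)-2.
\end{equation}
The left inequality is due to Scharlemann and Schultens \cite{SS}. Rieck and Sedgwick \cite{RS} proved that the right one is an equality for mp-small knots. Blair and Tomova \cite{BT}, following a proposal of Scharlemann and Thompson \cite{ST}, found non-trivial knots for which the left one is an equality.

One of the chosen level spheres is \emph{thick} if it lies just above a minimum and just below a maximum. Let $ht(\gamma)$ be the number of thick spheres. The \emph{height} $ht(K)$ and the \emph{min-height} $ht_{\min}(K)$ are the largest and the smallest value of $ht(\gamma)$ over all thin positions of $K$. Both equal $1$ for a two-bridge knot. Ozawa \cite[Conjecture 3.5]{O2} conjectured that the height is additive. Blair and Ozawa used the knots of \cite{BT} to show that it can fall short of the sum by one.

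\begin{theorem}[{\cite[Theorem 1.3]{BO}}]\label{old}
There are infinitely many knots $K$ such that, for every two-bridge knot $K_2$, both $K$ and $K\# K_2$ have height and min-height $3$.
\end{theorem}

In place of additivity, they proposed the analogue of \eqref{widthsum}.

\begin{conjecture}[{\cite[Conjecture 1.4]{BO}}]\label{conj}
All knots $K_1,K_2$ satisfy
\[
\max\{ht(K_1),ht(K_2)\}\le ht(K_1\# K_2)\le ht(K_1)+ht(K_2),
\]
and the same inequalities hold for $ht_{\min}$.
\end{conjecture}

Our main result is that one two-bridge summand can change the height by any amount, in either direction.

\begin{theorem}\label{main}
For any integers $a,b\ge 6$, there are infinitely many knots $K$ such that, for every two-bridge knot $K_2$,
\[
ht(K)=ht_{\min}(K)=a,\qquad ht(K\# K_2)=ht_{\min}(K\# K_2)=b.
\]
\end{theorem}

Thus all four inequalities in Conjecture \ref{conj} fail. Moreover, no function of $ht(K_1)$ and $ht(K_2)$ bounds $ht(K_1\# K_2)$ from above, and no unbounded function of their maximum bounds it from below.

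Blair and Ozawa also conjectured that $ht_{\min}(K)<ht(K)$ for some knot, and gave a candidate (\cite[Conjecture 1.5]{BO}). We prove this with an arbitrary gap.

\begin{theorem}\label{gap}
For any integers $b\ge a\ge 6$, there are infinitely many knots $K$ with $ht_{\min}(K)=a$ and $ht(K)=b$.
\end{theorem}

\subsection{Trunk of knots}
Put $trunk(\gamma)=\max_t|\Sigma_t\cap\gamma|$, and let $trunk(K)$ be its least value over all positions. Ozawa \cite{O1} asked whether a thin position always attains $trunk(K)$. Davies and Zupan \cite{DZ} gave probable counterexamples. The first half of their Conjecture 1 predicts a thin position which minimizes neither the trunk nor the number of maxima. For the number of maxima alone, such examples are in \cite{BT}. Our construction confirms the prediction.

\begin{theorem}\label{trunk}
For any integer $r$, there is a knot $K$ all of whose thin positions $\gamma$ satisfy
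\[
trunk(\gamma)\ge trunk(K)+r,\qquad \beta(\gamma)\ge\beta(K)+r.
\]
\end{theorem}

\section{Proof of theorems}

We take a graph with many parallel edges and put a complicated trivial tangle at each vertex. The resulting knot has two families of economical positions, called types I and II. Their heights can be prescribed independently, and their widths can be made almost equal. A two-bridge summand adds nothing to the width in type II, and at least $6$ in type I. Most of the work is to show that there are no better positions.

The way in which type II hides a summand is due to Scharlemann and Thompson \cite{ST}. Tangles of high distance were used to determine the width in \cite{BT} and \cite{BZ}, and to determine the Taylor--Tomova width \cite{TT} in \cite{HT}. Subsection \ref{sublevel} adapts the spanning and splitting method of Johnson \cite{J} and Johnson--Tomova \cite{JT}, and its conclusion is modelled on a theorem of Johnson, Minsky and Moriah \cite{JMM}.

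A \emph{puncture} of a surface is a point where it meets the knot. A simple closed curve on a sphere is \emph{essential} if it has at least two punctures on each side. Compressing disks have no punctures. We often use the fact that two disks with the same boundary have the same number of punctures modulo $2$.

\subsection{Construction of the knots}
Fix integers $m,n\ge0$, put $\omega=m+n+1$, and let $s$ be a large even integer. Constants implied by $O(\cdot)$ depend only on $m$ and $n$.

The graph $G$ has six \emph{big} vertices $A,B,P,Q,U,V$ and $m+n$ \emph{small} vertices. The set of edges joining two distinct vertices is a \emph{bundle}. The bundles between big vertices have the following sizes.
\[
\begin{array}{c|c|c|c|c|c|c}
PQ&UV&QU&VA&BP&BU&PA\\ \hline
87\omega s+m+n&87\omega s+1&29\omega s&\omega s+1&(2\omega+1)s+3&1&1
\end{array}
\]
Each small vertex has a \emph{hub}, which is $P$ for $m$ of them and $Q$ for the other $n$. It has $2s+1$ edges to its hub, one edge to the other of $P$ and $Q$, and $s$ edges to $B$. Finally, each big vertex $v$ carries $\ell_v=\lambda_vs^2+O(s)$ loops, where
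\[
(\lambda_A,\lambda_B,\lambda_P,\lambda_Q,\lambda_U,\lambda_V)=(7,7,8,1,4,1).
\]
The exact values of $\ell_v$ are fixed in Lemma \ref{tune}. Small vertices have $\ell_v=0$.

Write $\deg v=d_v+2\ell_v$. All degrees are even. For a set $Z$ of vertices, let $c(Z)$ be the number of edges with exactly one end in $Z$. Call a bundle \emph{heavy} if it has at least $s$ edges. The heavy bundles connect all the vertices.

We embed the underlying simple graph as follows. View $S^3$ minus its poles as $S^2\times\mathbb R$. Draw the part without $A$ and $B$ in $S^2$, with the path $PQUV$ as a straight segment and the small vertices beside $PQ$. Give its vertices distinct heights and lift its edges to monotone arcs. Put $B$ at the south pole and $A$ at the north pole, and make their edges vertical. Different choices of heights give isotopic embeddings.

Thicken each vertex to a ball $\BB'_v$ and each edge to a tube, and run the corresponding bundle through the tube as parallel strands. Let $\BB_v\subset\BB'_v$ be a smaller concentric ball, with boundary $S_v$. In the shell between the balls, continue the strands radially, and add $\ell_v$ small trivial arcs with ends on $S_v$ for the loops. Fill $\BB_v$ with a trivial tangle $\tau_v$. The tangles are chosen in Subsection \ref{sublevel}, in such a way that the result is a knot $K$. For a two-bridge knot $K_2$, we form $K\# K_2$ by tying $K_2$ in a small ball on the edge $PA$.

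A \emph{layout} is an ordering $v_1,\dots,v_N$ of the vertices from bottom to top, together with a choice for each vertex of \emph{facing up} or \emph{facing down}. Let $Z_v$ be the set of vertices behind $v$, that is, below $v$ if it faces up and above $v$ if it faces down.

Choose small disjoint disks $D_p\subset S_v$ around the punctures $p$, and let $\Pi_v$ be the complement of their interiors. A position of $K$ or $K\# K_2$ is \emph{levelled} if it is identified with the knot above, by an ambient isotopy, so that $\Pi_v\subset\Sigma_{t_v}$ for distinct regular values $t_v$. It then has a layout: order the vertices by $t_v$, and let $v$ face up if $h$ increases on leaving $\BB_v$ through $\Pi_v$. We abbreviate $t_{v_k}$ to $t_k$. Replacing $h$ by $-h$ \emph{reverses} the layout.

Two kinds of layouts will matter. In both, the small vertices have any order and face either way.
\begin{align*}
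\text{Type I:}&\quad B^\uparrow,\ U^\uparrow,\ V^\downarrow,\ Q^\uparrow,\ (\text{small vertices}),\ P^\downarrow,\ A^\downarrow.\\
\text{Type II:}&\quad B^\uparrow,\ P^\uparrow,\ (\text{small vertices}),\ Q^\downarrow,\ V^\uparrow,\ U^\downarrow,\ A^\downarrow.
\end{align*}
For such a layout $L$, put $\iota_v=1$ if $v$ has an edge to $Z_v$, and $\iota_v=0$ otherwise. Thus $\iota_v=0$ exactly for $A$ and $B$, and in type II also for $U$ and $V$. Define
\begin{gather*}
z_k=\tfrac12\bigl(\deg v_k+c(Z_{v_k})\bigr)-\iota_{v_k},\qquad y_k=\tfrac12c(\{v_1,\dots,v_k\}),\\
w(L)=2\sum z_k^2-2\sum y_k^2,\qquad \beta(L)=\sum z_k-\sum y_k.
\end{gather*}

\begin{lemma}\label{model}
Let $L$ be of type I or II.
\begin{enumerate}
\item $K$ has a levelled position $\gamma_L$ with layout $L$ for which $\frac12|\Sigma_t\cap\gamma_L|$ moves monotonically between the successive terms of $0,z_1,y_1,z_2,\dots,z_N,0$. In particular $w(\gamma_L)=w(L)$ and $\beta(\gamma_L)=\beta(L)$.
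\item If $L$ is of type II, then $K\# K_2$ has a position of width $w(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give the vertices heights in the order of $L$. The knot is monotone outside the balls $\BB'_v$. Every homeomorphism of the punctured sphere $\partial\BB'_v$ extends over the shell, so we may draw the shell in a standard way, with some trivial tangle inside.

Suppose that $v$ faces up; the other case is the same upside down. Make $\BB_v$ an upright cylinder with top disk $E_v$. (At a pole, take $E_v=S_v$ to be a level sphere.) If $\iota_v=0$, put all punctures in $E_v$. Then $\tau_v$ consists of $\frac12\deg v$ minima followed by a braid. If $\iota_v=1$, let one edge from $Z_v$ enter through the bottom, and put the other punctures in $E_v$. An orientation preserving homeomorphism of $S_v$ fixing the bottom puncture is isotopic to one supported in $E_v$. So $\tau_v$ now consists of one vertical strand and $\frac12\deg v-1$ minima, followed by a braid. Each loop and each remaining edge from $Z_v$ gets one maximum just above $E_v$.

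The level sphere containing $E_{v_k}$ has $2z_k$ punctures, and the minima at $v_k$ lie below it and the maxima above it. The position is levelled because $S_v-E_v$ is empty or a disk with at most one puncture.

(2) A level sphere between $\BB'_V$ and $\BB'_U$ meets the tubes $PA$, $QU$, $BU$, $UV$, $VA$, in this order along the straight segment. Take four disjoint disks in it, around $PA$, $QU\cup BU$, $UV$ and $VA$. A circle around the second and third disks bounds a disk above the sphere which misses the knot and cuts off $U$. A circle around the third and fourth bounds a disk below the sphere which misses the knot and cuts off $V$. Hence $\gamma_L$ lies in an unknotted solid torus shaped like a $4$-plat, made of two upper balls, two lower balls and four vertical cylinders.

Replace the cylinders by a pure braid of cylinders, preserving $h$. Every two-bridge knot has a continued fraction with even entries, so we can make the core of the solid torus $K_2$. The first cylinder has a meridian disk meeting the knot once. Therefore the new knot is $K\# K_2$.
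\end{proof}

Let $\WI$ and $\WII$ be the least values of $w(L)$ in the two types, and put $W=\max\{\WI,\WII\}$. A layout attaining the least value in its type is \emph{optimal}.

\begin{lemma}\label{tune}
Let $L$ and $L'$ be optimal layouts of types I and II respectively.
\begin{enumerate}
\item $ht(\gamma_L)=6+m$ and $ht(\gamma_{L'})=6+n$.
\item $\beta(L')-\beta(L)=(n+1)s+2$.
\item Given $\delta\in\{-4,0,4\}$, we can choose $\ell_v=\lambda_vs^2+O(s)$ so that $\WII-\WI=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v_k$ is small, then $z_k$ is $y_{k-1}+3s/2$ when it faces up and $y_k+3s/2$ when it faces down. More than half of its edges go to its hub, so in an optimal layout it faces its hub. If the hub is above it, it contributes $3s/2$ minima. If the hub is below it, then it has only one upward edge and contributes no minimum. Every big vertex contributes minima, and every vertex contributes maxima. So the height is $6$ plus the number of small vertices lying below their hubs.

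(2) The number of minima in $\gamma_{L'}$ minus the number in $\gamma_L$ is $d_P/2-1$ at $P$, $29\omega s-d_Q/2$ at $Q$, $d_V/2-\omega s$ at $V$, $1-d_U/2$ at $U$, zero at $A$ and $B$, and $3s(n-m)/2$ in total at the small vertices. Add these, using $d_P-d_Q=(1-27\omega+2m-2n)s+4$ and $d_V-d_U=-28\omega s$.

(3) The values of $c(Z_v)-2\iota_v$ are zero at $A$ and $B$, and otherwise as follows.
\begin{equation}\label{table}
\begin{array}{c|cccc}
&P&Q&V&U\\ \hline
\text{I}&\omega s&33\omega s+2&33\omega s+2&3\omega s+2\\
\text{II}&3\omega s+2&29\omega s&29\omega s+2&\omega s+2
\end{array}
\end{equation}
All $y_k$, and the $z_k$ of small vertices, are $O(s)$ and independent of the loops. Hence
\[
\WII-\WI=4\bigl((\omega s+1)\ell_P-(2\omega s+1)\ell_Q-2\omega s\,\ell_V-\omega s\,\ell_U\bigr)+O(s^2),
\]
where the last term does not depend on the $\ell_v$. The difference is divisible by $4$, by (2) and $w(L)\equiv2\beta(L)\pmod 4$. For $\ell_v=\lambda_vs^2$ it is $O(s^2)$. Changing $\ell_U$ by $O(s)$ makes it $O(s)$. Adding $1$ to both $\ell_P$ and $\ell_U$ increases it by exactly $4$, so $O(s)$ such steps or their inverses make it $\delta$.
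\end{proof}

From now on the $\ell_v$ are chosen in this way. The next lemma explains the constants. Let $c_0(Z)$ be the coefficient of $s$ in $c(Z)$. For an arbitrary layout $L$, define the integer $\Phi(L)=\sum\lambda_vc_0(Z_v)$, summed over the big vertices.

\begin{lemma}\label{phi}
$\Phi(L)\ge86\omega$, with equality exactly when $L$ or its reverse is of type I or II.
\end{lemma}

\begin{proof}
Suppose $\Phi(L)\le86\omega$. Then no $Z_v$ with $v$ big separates $P$ from $Q$, or $U$ from $V$. So $P$ and $Q$ face each other with no big vertex between them, and so do $U$ and $V$. If $v$ is the member of one pair nearer to the other pair, or a big vertex between the pairs, then $Z_v$ separates $Q$ from $U$. Since $3\cdot29>86$, the $\lambda_v$ of these vertices add up to at most $2$. So, after reversing if necessary, $P,Q,V,U$ are consecutive big vertices in this order. The bundle $QU$ contributes $58\omega$ to $\Phi(L)$.

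The bundle $VA$ contributes $\omega$ to $c_0(Z_v)$ when $Z_v$ separates $A$ from $V$. The remaining bundles contribute $3\omega$ or $0$ according as $Z_v$ does or does not separate $B$ from $P$, and strictly more if $Z_v$ separates a small vertex from its hub. Now sum over $v=P,Q,V,U$ with weights $\lambda_v$. We get $4\omega$ from $VA$ if $A$ is above these four vertices, and $10\omega$ if it is below. From the remaining bundles we get at least $18\omega$ if $B$ is above, and at least $24\omega$ if it is below.

If $A$ and $B$ are on the same side, the one nearer to the four vertices contributes at least $7\omega$ more, so $\Phi(L)\ge87\omega$. Hence they are on opposite sides, and $\Phi(L)\ge86\omega$. Equality holds exactly when $Z_A=Z_B=\emptyset$ and all small vertices lie between $P$ and $Q$.
\end{proof}

\subsection{Levelling the tangles}\label{sublevel}
Let $d$ denote distance in the curve complex of a sphere $S$ with at least six punctures. For a product $S\times[0,1]$ meeting a knot in vertical arcs, write $S(r)=S\times\{r\}$. The next lemma is a version of a well-known argument (cf.\ \cite{BS}, \cite[Theorem 4.2]{JT}).

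\begin{lemma}\label{dist}
Let such a product lie in the interior of a compact $3$-manifold $R\subset S^3$. For $i=0,1$, let $\DD_i$ be a set of essential curves containing the boundaries of all compressing disks for $S(1/2)$ in $R$ on the side of $S(i)$. Let $F\subset R$ be a properly embedded disk or a union of disjoint spheres, with $x$ punctures. Suppose that $F$ misses $\alpha_i\times\{i\}$ for some $\alpha_i\in\DD_i$ $(i=0,1)$, and is in general position with respect to the product. If $d(\DD_0,\DD_1)>5x+5$, then some $S(r)$ meets $F$ transversely, in curves which are all inessential in $S(r)$.
\end{lemma}

\begin{proof}
General position means that the projection of $F\cap(S\times[0,1])$ to $[0,1]$ is Morse, and that its critical points and the punctures have distinct values in $(0,1)$. Call the other values regular. For regular $r$, let $\mathcal C(r)$ be the set of isotopy classes of the curves of $F\cap S(r)$ which are essential in $S(r)$. Suppose that $\mathcal C(r)$ is never empty. Classes from the same or adjacent intervals of regular values have distance at most $1$.

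Give $r$ the label $i$ if every member of $\mathcal C(r)$ is within distance $1$ of $\DD_i$. Then $0$ has label $0$ and $1$ has label $1$. If a curve essential in $S(r)$ bounds an unpunctured disk in $F$, then $r$ has a label. Indeed, an innermost such disk becomes a compressing disk after its inessential intersections with $S(r)$ are removed by surgery.

Take the last regular interval with label $0$, and the first one with label $1$ from there on. If they are equal or adjacent, then $d(\DD_0,\DD_1)\le3$. Otherwise let $I$ be a closed interval running from the first to the last of the unlabelled intervals between them.

Call a saddle essential if none of its three adjacent level curves bounds an unpunctured disk in $F$. By Euler characteristic, there are at most $x$ essential saddles. At any other saddle over $I$, one of the three curves bounds an unpunctured disk in $S$, so the other two are isotopic in the punctured sphere $S$. Take a member of $\mathcal C(r)$ with $r\in I$, and follow it along $F$ through such saddles. It cannot shrink to a point. It cannot return to itself, because $F$ is planar. So it reaches an essential saddle, a puncture, or a level in $\partial I$.

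Thus at most $3x+2x$ classes occur over $I$ besides those over $\partial I$. All these classes together span a connected graph. Therefore $d(\DD_0,\DD_1)\le2+(5x+1)+2$, a contradiction.
\end{proof}

We now choose the tangles. Place the vertices in the order $B$, small vertices, $P,Q,U,V,A$, and cut $S^3$ along level spheres between consecutive vertices. Let $R_v$ be the piece containing $v$, and put $R_v^\circ=R_v-\operatorname{int}\BB_v$. For big $v$, let $\alpha_v\subset S_v$ bound a disk in the shell which cuts off one loop. For small $v$, let $\alpha_v$ encircle the bundle to $B$; it separates the downward edges from the upward edges. Let $\mathcal E_v$ consist of $\alpha_v$ and the boundaries of all compressing disks for $S_v$ in $R_v^\circ$. This set does not depend on the tangles. Write $\DD(\tau)$ for the set of boundaries of compressing disks in a trivial tangle $\tau$.

\begin{lemma}\label{choose}
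The tangles can be chosen so that $K$ is a knot and $d(\DD(\tau_v),\mathcal E_v)>10W+5$ for all $v$.
\end{lemma}

\begin{proof}
Up to homeomorphism, all arcs in $R_v^\circ$ lie in one great $2$-sphere through the poles. Join their ends on $\partial R_v$ in pairs by arcs in this sphere outside $R_v$, and discard closed components. This gives a trivial tangle $\tau'_v$ outside $S_v$ with $\mathcal E_v\subset\DD(\tau'_v)\cup\{\alpha_v\}$. So it suffices to make $d(\DD(\tau_v),\DD(\tau'_v))$ large.

Given two pairings of a finite set, some third pairing forms a single cycle with each of them. To see this when there are at least four points, pair two points which are paired in neither. Delete them, pair their former partners in each of the given pairings, and use induction. Now take an Euler circuit of $G$, which pairs the punctures of each $S_v$. At one vertex after another, apply the observation to the pairing given by $\tau'_v$ and the pairing given by the rest of the circuit. We obtain an Euler circuit whose pairing at each $v$ forms a single cycle with that of $\tau'_v$.

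By \cite[Theorem 1]{IS}, for each $k\ge3$ there are knots in $S^3$ with $k$-bridge decompositions $\tau\cup\tau'$ such that $d(\DD(\tau),\DD(\tau'))$ is arbitrarily large. Take $k=\frac12\deg v$, identify $\tau'$ with $\tau'_v$, and put $\tau_v=\tau$. Homeomorphisms of a trivial tangle permute and reverse its arcs arbitrarily. So the identification can be chosen to give $\tau_v$ the pairing of the Euler circuit.
\end{proof}

We fix such a choice.

\begin{lemma}\label{outer}
For both $K$ and $K\# K_2$, every compressing disk for $S_v$ outside $\BB_v$ has its boundary in $\mathcal E_v$.
\end{lemma}

\begin{proof}
An unpunctured disk can be surgered off the twice-punctured sphere around $K_2$, so it is enough to treat $K$. By an innermost disk argument, it suffices to show that $\partial R_u$ is incompressible in $R_u$ for each vertex $u$.

Suppose that $D$ compresses a component of $\partial R_u$. Take a product neighborhood of $S_u$. We isotope its ends so that the inner end contains a curve of $\DD(\tau_u)$ missing $D$, and the outer end contains a copy of $\alpha_u$ missing $D$. For a curve bounding a compressing disk, we do this by shrinking the curve in that disk. For small $u$, we slide $\alpha_u$ along the downward or upward edges until it is near the component of $\partial R_u$ which does not contain $\partial D$.

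By Lemma \ref{dist}, $D$ can be surgered off a parallel copy of $S_u$. So we may assume $D\subset R_u^\circ$. The sphere $S_u$ and the other component of $\partial R_u$, if there is one, are joined by an edge. They therefore lie on the same side of $D$. A strand starting at a puncture on the opposite side of $D$ must end on one of these spheres, which is impossible.
\end{proof}

\begin{proposition}\label{level}
Every position of $K$ or $K\# K_2$ of width at most $W$ can be levelled.
\end{proposition}

\begin{proof}
We keep the position fixed and move the spheres $S_v$, starting with the big vertices. For each $v$ we use a product neighborhood $S\times[0,1]$ of $S_v$ whose ends cross level spheres in a curve of $\DD(\tau_v)$ and in $\alpha_v$ respectively. If the curve bounds a compressing disk, shrink it in that disk and turn it level. If $v$ is small, then $\Pi_B$ is already level, and we stretch the outer end along the bundle to $B$ until it almost touches $S_B$. Its side then crosses level spheres in copies of $\alpha_v$. The product misses the other spheres $S_u$, so it suffices to level $S_v$ inside it.

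A \emph{spine} of $S(r)$ is a connected graph missing the punctures whose complementary regions are disks with at most one puncture. Make the product generic. Then each set $S(r)\cap\Sigma_t$ contains at most two punctures and at most two critical points of $h|_{S(r)}$, each of Morse or birth-death type. After removing the punctures, each component of a regular neighborhood of this set has fundamental group of rank at most $5$. Since $\deg v-1>5$, it contains no spine. By compactness, for each $t$ there is $\eta>0$ such that no $S(r)$ has a spine in $h^{-1}[t-2\eta,t+2\eta]$.

Let $t^*$ be the infimum of those $t$ for which some $S(r)$ has a spine below $\Sigma_t$. For small generic $\eta$, apply Lemma \ref{dist} to a slight perturbation $F$ of $\Sigma_{t^*-\eta}\cup\Sigma_{t^*+\eta}$. This is allowed by Lemmas \ref{choose} and \ref{outer}, since $F$ has at most $2W$ punctures. We find a spine missing $F$. It lies neither below $F$ nor between the two components, so it lies above $F$. Thus, for a generic $t$ slightly above $t^*$, the sphere $\Sigma_t$ separates a spine of some $S(r)$ from a spine of some $S(r')$. Here $r\ne r'$, since two spines of one sphere intersect.

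The curves of $\Sigma_t\cap(S(r)\cup S(r'))$ bound disks in $S(r)\cup S(r')$ which miss the spines and have at most one puncture. Surger $\Sigma_t$ along these disks, innermost first. Some resulting sphere separates $S(r)$ from $S(r')$. Compress it between them as long as possible, with the compressing curves moved off the earlier surgery disks, and always keep a separating component. The final sphere is incompressible in the product and separates its ends, so it is isotopic to $S_v$ (\cite[Proposition 3.1]{W}).

This sphere lies in $\Sigma_t$ except for finitely many disjoint disks, each with at most one puncture. Enclose these in disjoint disks, one around each puncture, and take the latter as the $D_p$. A small perturbation makes the values $t_v$ distinct.
\end{proof}

\subsection{Two counting lemmas}
For a position $\gamma$, let $\mu_0(t)$ and $\mu_1(t)$ be the numbers of minima and maxima below $t$. Consider any positive integers $z_1,y_1,\dots,y_{N-1},z_N$ with $y_k\le\min\{z_k,z_{k+1}\}$, and put $y_0=y_N=0$. We say that $\gamma$ \emph{dominates} $(z,y)$ at the regular values $t_1<\dots<t_N$ if
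\begin{equation}\label{dom}
\mu_0(t_j)-\mu_1(t_i)\ge\sum_{k=i}^jz_k-\sum_{k=i}^{j-1}y_k\qquad\text{for all }i\le j.
\end{equation}

\begin{lemma}\label{squares}
Suppose that $\gamma$ dominates $(z,y)$. Put $w'=2\sum z_k^2-2\sum y_k^2$ and $e_k=\frac12|\Sigma_{t_k}\cap\gamma|-z_k$.
\begin{enumerate}
\item $w(\gamma)\ge w'$. If equality holds, then $(z,y)$ determines $ht(\gamma)$, $trunk(\gamma)$ and $\beta(\gamma)$.
\item $w(\gamma)\ge w'+4e_k(z_k-y_{k-1}-y_k)$ for each $k$.
\item If $\beta(\gamma)>\sum z_k-\sum y_k$ and $y_1,\dots,y_{N-1}\ge2$, then $w(\gamma)\ge w'+6$.
\end{enumerate}
\end{lemma}

\begin{proof}
For regular $t$, let $J(t)$ be the set of integers in $(\mu_1(t),\mu_0(t)]$. It has $\frac12|\Sigma_t\cap\gamma|$ elements. Put $\Omega=\bigcup_tJ(t)\times J(t)$. A minimum which raises $|J(t)|$ from $j$ to $j+1$ adds $2j+1$ points to $\Omega$. On the other hand, $w(\gamma)$ is the sum of $2j+1$ over all steps between $j$ and $j+1$, upward or downward. Hence $w(\gamma)=2|\Omega|$. The thick spheres correspond to the maximal squares $J\times J\subset\Omega$ with $J$ an interval. So the shape of $\Omega$ determines $ht(\gamma)$, $trunk(\gamma)$ and $\beta(\gamma)$.

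Put $a_k=\sum_{i<k}(z_i-y_i)$ and $\theta_k=\max_{i\le k}(\mu_1(t_i)-a_i)$. Let $J_k$ be the set of integers in $(a_k+\theta_k,\,a_k+\theta_k+z_k]$. By \eqref{dom}, $J_k\subset J(t_k)$. Both ends of $J_k$ are non-decreasing in $k$, and
\[
|J_k\cap J_{k+1}|=\max\{0,\ y_k-(\theta_{k+1}-\theta_k)\}\le y_k.
\]
So $\Omega'=\bigcup J_k\times J_k\subset\Omega$ has $\sum z_k^2-\sum|J_k\cap J_{k+1}|^2\ge w'/2$ points. If $w(\gamma)=w'$, then $\theta_k$ is constant and $\Omega=\Omega'$. This proves (1).

At least $z_k-y_{k-1}-y_k$ elements of $J_k$ lie in no other $J_i$. Pairing one of them with one of the $e_k$ elements of $J(t_k)-J_k$, in either order, gives a point of $\Omega-\Omega'$. This proves (2).

For (3), if $\theta_{k+1}>\theta_k$ for some $k$, then $|\Omega'|\ge w'/2+2y_k-1\ge w'/2+3$. Otherwise $\bigcup J_k$ is a proper subinterval of $\{1,\dots,\beta(\gamma)\}$. Take $i$ outside it and $j$ inside it with $|i-j|=1$. Since $\gamma$ is connected, $J(t)$ is non-empty between the first and last critical values, so some $J(t)$ contains both $i$ and $j$. Then $(i,i)$, $(i,j)$ and $(j,i)$ lie in $\Omega-\Omega'$.
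\end{proof}

We verify \eqref{dom} with the following elementary fact, a weak form of a standard property of persistence modules (cf.\ \cite{BL}).

\begin{lemma}\label{linear}
Let $H_i\to\dots\to H_j$ be linear maps of finite dimensional vector spaces, and let $H'_k\subset H_k$ be subspaces, each mapped into the next. Put $g_i=\dim H_i$ and $g_k=\dim\operatorname{coker}(H_{k-1}\to H_k)$ for $k>i$. Define $g'_k$ likewise from the $H'_k$. Then
\[
\sum g_k\ge\sum g'_k+\dim(H_j/H'_j).
\]
\end{lemma}

\begin{proof}
We have $g'_i+\dim(H_i/H'_i)=g_i$. For $k>i$, the image of $H'_{k-1}$ has codimension $g'_k+\dim(H_k/H'_k)$ in $H_k$, and this is at most $g_k+\dim(H_{k-1}/H'_{k-1})$. Add these relations.
\end{proof}

\subsection{A lower bound for the width}
Let $\gamma$ be a levelled position of $K$ or $K\# K_2$. Take parallel copies $S_v^\pm$ of each $S_v$ whose level parts $\Pi_v^\pm$ lie at heights $t_v\pm\varepsilon$. One copy is \emph{inner} and the other \emph{outer}; the outer one is $S_v^+$ exactly when $v$ faces up. We assume that the disks $D_p$ in each copy are in general position with respect to the spheres $\Sigma_{t_u}$ and the level spheres of the other copies.

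We regard finite subsets of $\gamma$ as chains modulo $2$. Fix a generic base point of $\gamma$, and order the other points linearly along $\gamma$. For disjoint finite sets $\sigma,\sigma'$, let $\lk(\sigma,\sigma')$ be the parity of the number of pairs $(x,x')\in\sigma\times\sigma'$ with $x<x'$. If both sets have even size, this is the parity of the number of points of $\sigma'$ on a union of arcs bounded by $\sigma$.

Let $p$ be a puncture of some $S_v^\pm$, and write $\Pi(p)$ for the level part of that sphere. In its level sphere, $\partial D_p$ bounds a disk $\Delta_p$ on the side away from $\Pi(p)$. The set $\hat p=\Delta_p\cap\gamma$ has odd size. We do not know the height of $p$, but we do know the height of $\hat p$. Extend $p\mapsto\hat p$ linearly. For a point off $D_p\cup\Delta_p$, let $\chi_p$ be the mod $2$ intersection number of the cycle $D_p+\Delta_p$ with a path from the base point. This function is constant on the level part of every other copy.

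The next formula is a form of the computation of triple linking numbers from spanning surfaces (cf.\ \cite{MM}).

\begin{lemma}\label{link}
If $p$ and $q$ are punctures of different copies, then
\[
\lk(\hat p,\hat q)=\lk(p,q)+\chi_p(\Pi(q))+\chi_q(\Pi(p)).
\]
\end{lemma}

\begin{proof}
Computing $\chi_p$ and $\chi_q$ along the knot gives
\[
\lk(\hat p,\hat q)+\lk(p,q)=\lk(\hat p+p,\hat q)+\lk(p,\hat q+q)=\sum_{x\in\hat q}\chi_p(x)+\chi_q(p).
\]
We have $D_p\cap D_q=\Delta_p\cap\Delta_q=\emptyset$, and $D_p\cap\Delta_q$ consists of circles in the interiors of both disks. Let $\kappa$ be the number of these circles having odd linking number with $\gamma$. On $D_p$, the function $\chi_q$ changes exactly across the circles, and $\kappa$ of them surround $p$. So $\chi_q(p)=\chi_q(\Pi(p))+\kappa$. On $\Delta_q$, the function $\chi_p$ changes exactly across the circles, and $\kappa$ of them surround an odd number of points of $\hat q$. So $\sum_{x\in\hat q}\chi_p(x)=\chi_p(\Pi(q))+\kappa$.
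\end{proof}

\begin{proposition}\label{lower}
Let $s$ be sufficiently large in terms of $m$ and $n$. Let $\gamma$ be a levelled position of $K$ or $K\# K_2$ with layout $L$ and $w(\gamma)\le W$. Then, after reversing if necessary, $L$ is of type I or II, and $\gamma$ dominates the sequence $(z,y)$ of $L$.
\end{proposition}

\begin{proof}
\emph{Step 1: a bound by ranks.}
Let $\TT_i^-$ be the space of sets of punctures of $S^-_{v_1},\dots,S^-_{v_i}$ which have even size on each sphere. Define $\TT_j^+$ in the same way from $S^+_{v_j},\dots,S^+_{v_N}$. For $i\le j$, let $\rho(i,j)$ be the rank of $\lk$ on $\TT_i^-\times\TT_j^+$. The correction terms of Lemma \ref{link} cancel in pairs, so
\begin{equation}\label{same}
\lk(\hat\sigma,\hat\sigma')=\lk(\sigma,\sigma')
\end{equation}
for $\sigma\in\TT_i^-$ and $\sigma'\in\TT_j^+$.

Apply Lemma \ref{linear} to $H_k=\widetilde H_0(\gamma\cap\{h\le t_k\};\mathbb F_2)$ for $i\le k\le j$, with $H'_k=\{\hat\sigma\mid\sigma\in\TT_k^-\}$. New components appear only at minima, so $\sum g_k\le\mu_0(t_j)-\mu_1(t_i)-1$. Linking with an even set above $t_k$ is a linear functional on $H_k$. Using the functionals $\hat\sigma'$ for $\sigma'\in\TT_k^+$, we get
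\begin{equation}\label{gprime}
g'_i\ge\rho(i,i),\qquad g'_k\ge\rho(k,k)-\rho(k-1,k)\quad(k>i).
\end{equation}
Therefore $\gamma$ dominates the sequence $z_k^*=\rho(k,k)+1$, $y_k^*=\rho(k,k+1)+1$.

\emph{Step 2: estimating the ranks.}
Let $j=k$ or $k+1$. Color the punctures used in $\TT_k^-$ black and those used in $\TT_j^+$ white. Along the knot they form $r$ black runs and $r$ white runs. Counting changes of color gives
\[
2r=\deg v_k+c(Z_{v_k})\ \text{ if }j=k,\qquad 2r=c(\{v_1,\dots,v_k\})\ \text{ if }j=k+1.
\]
The pairing between even sets of black runs and even sets of white runs is non-degenerate, of rank $r-1$. Join two black spheres if they share a run, and let $\nu$ be the number of components of the resulting graph. Define $\nu'$ from the white spheres. The images of $\TT_k^-$ and $\TT_j^+$ among the even sets of runs have codimensions $\nu-1$ and $\nu'-1$. Hence
\begin{equation}\label{rank}
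r+2-\nu-\nu'\le\rho(k,j)+1\le r+1-\nu.
\end{equation}
The components are those of the corresponding induced subgraphs of $G$, except that for $j=k$ the inner sphere at $v_k$ is a component by itself.

\emph{Step 3: the layout.}
By \eqref{rank}, $2z_k^*=\deg v_k+c(Z_{v_k})+O(1)$ and $y_k^*=O(s)$. With $W_0=\sum2\ell_v(\ell_v+d_v)$, it follows that
\[
2\sum(z_k^*)^2-2\sum(y_k^*)^2=W_0+2s^3\Phi(L)+O(s^2).
\]
The same expansion gives $W=W_0+2s^3\cdot86\omega+O(s^2)$. For large $s$, Lemmas \ref{squares}(1) and \ref{phi} show that $L$ or its reverse is of type I or II. We may assume that $L$ is. For a big vertex, $z_k^*-y_{k-1}^*-y_k^*\ge s^2-O(s)$. So Lemma \ref{squares}(2) gives
\begin{equation}\label{excess}
|\Sigma_{t_v}\cap\gamma|\le\deg v+c(Z_v)+O(1)\qquad\text{for big }v.
\end{equation}

Every cut of the order into a lower and an upper part gives two connected subgraphs, except for the cut between $V$ and $U$ in type II. There the lower part has two components. In particular, for $j=k$ we have $\nu+\nu'=2$ at $A$ and $B$, and $\nu+\nu'=3$ elsewhere. So \eqref{rank} gives $z_k^*\ge z_k$ and $y_k^*\le y_k$, with one modification. In type II, writing $V=v_l$ and $U=v_{l+1}$, it gives instead
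\begin{equation}\label{short}
z_l^*\ge z_l-1,\qquad y_l^*\le y_l-1,\qquad z_{l+1}^*\ge z_{l+1}-1.
\end{equation}
This finishes type I. In type II, it remains to improve Step 1 by one whenever $\{i,\dots,j\}$ contains $l$ or $l+1$.

\emph{Step 4: paths along heavy bundles.}
Let $C$ be the region outside all the outer spheres, and let $v$ be $U$ or $V$. Suppose that two vertices are joined by a heavy bundle, and that the level parts of their outer spheres lie on the same side of $\Sigma_{t_v}$. We claim that these level parts are joined by a path in $C-\Sigma_{t_v}$.

The sphere $\Sigma_{t_v}$ meets the spheres $S_u^\pm$ only inside the disks $D_p$. Cut it along the circles of intersection. Cap off each piece $F$ with subdisks of the $D_p$, pushed into the region containing $F$, and let $x(F)$ be the number of punctures of the resulting sphere. Each cut either adds no puncture, or adds two and leaves at least two on each side. Hence
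\[
\sum_F\max\{x(F)-2,0\}\le|\Sigma_{t_v}\cap\gamma|-2.
\]
Some piece separates $\Pi_v^-$ from $\Pi_v^+$ in the region between $S_v^-$ and $S_v^+$, and it has $x(F)\ge\deg v$.

Let $\mathcal F$ be the set of pieces in $C$ which separate some two level parts in $C$. By \eqref{excess}, $\sum_{\mathcal F}(x(F)-2)\le c(Z_v)+O(1)=O(s)$. Each member of $\mathcal F$ separates the ends of a heavy bundle, so it has $x(F)\ge s$. Thus $|\mathcal F|=O(1)$, and $\sum_{\mathcal F}x(F)\le c(Z_v)+O(1)$. The $c(Z_v)$ edges leaving $Z_v$ are those whose outer level parts lie on opposite sides of $\Sigma_{t_v}$, and each of them already contributes to this sum. So, for large $s$, no member of $\mathcal F$ separates the ends of any other heavy bundle. Since $C$ is simply connected, the claim follows.

Apply the claim with $v=U$ to the bundles $BP,PQ,QU,UV$, and add vertical segments between parallel level parts. We get paths joining $\Pi_B^-$, $\Pi_Q^-$ and $\Pi_V^-$ which lie below $t_U$ and miss the inner spheres $S_U^+$ and $S_A^+$. With $v=V$ and the bundles $UV,VA$, we get a path from $\Pi_U^+$ to $\Pi_A^+$ which lies above $t_V$ and misses $S_{v_1}^-,\dots,S_{v_l}^-$. Consequently
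\begin{equation}\label{chi}
\begin{aligned}
\chi_q(\Pi_B^-)=\chi_q(\Pi_Q^-)&=\chi_q(\Pi_V^-)&&\text{for }q\in S_U^+\cup S_A^+,\\
\chi_p(\Pi_U^+)&=\chi_p(\Pi_A^+)&&\text{for }p\in S_{v_1}^-\cup\dots\cup S_{v_l}^-.
\end{aligned}
\end{equation}

\emph{Step 5: one more class in type II.}
Consider the part of the knot consisting of $\tau_U$, the loops at $U$, and the other edges at $U$, each ending on the sphere $S_B^-$, $S_Q^-$ or $S_V^-$ at its far end. Let $\xi$ be its boundary. This part contains all punctures of $S_U^+$ and none of $S_A^+$. Define $\xi'$ in the same way from $V$, with the edges ending on $S_U^+$ or $S_A^+$. Since the bundle $UV$ has odd size,
\[
\lk(\xi,\TT_{l+1}^+)=0,\qquad\lk(\TT_l^-,\xi')=0,\qquad\lk(\xi,\xi')=1.
\]
By Lemma \ref{link} and \eqref{chi}, equation \eqref{same} remains true for $\sigma$ in the span of $\TT_l^-$ and $\xi$, and $\sigma'$ in the span of $\TT_{l+1}^+$ and $\xi'$. Note that $\hat\xi$ lies below $t_l$ and $\hat\xi'$ lies above $t_{l+1}$.

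Repeat Step 1 with $\hat\xi$ added to $H'_k$ for all $k\ge l$. For $k>l$ the bounds \eqref{gprime} still hold, because the functionals from $\TT_k^+$ vanish on $\hat\xi$. If $i\le l\le j$, then $g'_l$ increases by one, because the functional $\hat\xi'$ vanishes on the old $H'_l$ but not on $\hat\xi$. If $i=l+1$, then $\hat\xi$ is non-zero in $H_i$, as $\hat\xi'$ shows, and all functionals from $\TT_i^+$ vanish on it. So $g'_i\ge\rho(i,i)+1$. In either case we gain one, and by \eqref{short} $\gamma$ dominates $(z,y)$.
\end{proof}

\subsection{The cost of a summand in type I}

\begin{proposition}\label{summand}
If $\gamma$ is a levelled position of $K\# K_2$ whose layout $L$ is of type I, then $\beta(\gamma)>\beta(L)$.
\end{proposition}

\begin{proof}
The determinant of $K_2$ is at least $3$. We take homology over the field whose order is one of its prime factors. Let $M$ be the double branched cover of $K$, and denote preimages by a tilde. Put $M^k=M-\bigcup_{j\ge k}\widetilde\Pi^+_{v_j}$. For $i\le k$, let $\tilde\rho(i,k)$ be the dimension of the subspace of $H_1(M^k)$ generated by loops in $\widetilde\Pi^-_{v_1},\dots,\widetilde\Pi^-_{v_i}$. These numbers depend only on $K$ and $L$.

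The double branched cover $M'$ of $K\# K_2$ is the sum of $M$ and a lens space, taken away from these surfaces. It gives the same numbers $\tilde\rho(i,k)$, and the loops in all the $\widetilde\Pi^-_v$ generate a proper subspace of $H_1(M')$. For $k\le N$, let $H_k$ be the first homology of the preimage of $\{h\le t_k\}$, and let $H'_k$ be generated by the loops in $\widetilde\Pi^-_{v_1},\dots,\widetilde\Pi^-_{v_k}$. Put $H_{N+1}=H_1(M')$, and let $H'_{N+1}$ be the image of $H'_N$.

Just above the first minimum the preimage is a ball. Each later minimum adds a $1$-handle, and each maximum adds a $2$-handle. Thus $\sum g_k\le\beta(\gamma)-1$. Mapping $H_k$ to the first homology of $M'-\bigcup_{j\ge k}\widetilde\Pi^+_{v_j}$ shows that $g'_k\ge\tilde\rho(k,k)-\tilde\rho(k-1,k)$. Lemma \ref{linear} now gives
\[
\beta(\gamma)-1\ge1+\sum_{k=1}^N\bigl(\tilde\rho(k,k)-\tilde\rho(k-1,k)\bigr).
\]
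It remains to show that the sum equals $\beta(L)-1$. We compute it from the position $\gamma_L$ of $K$, so from here on $H_k$, $H'_k$ and $g_k$ refer to $\gamma_L$.

First we show $H'_k=H_k$. For $k=1$ the preimage is the handlebody $\widetilde\BB_B$, whose first homology is generated by its boundary. Let $k>1$. Each minimum at $v_k$ lies on a trivial arc below $\Sigma_{t_k}$ with an end in $E_{v_k}$, and these arcs are cut off by disjoint disks. In type I the vertex $v_k$ has a lower neighbor. So $E_{v_k}$ also contains the end of a strand which descends monotonically past these minima. Join this end to an end of a given trivial arc by a path in $E_{v_k}$ which crosses the boundary of the disk for that arc once and misses the other disks. The preimage of the path is a loop running once over the corresponding $1$-handle and over no other new handle. It is homologous into $\widetilde\Pi^-_{v_k}$, because once-punctured disks lift to disks. By induction $H'_k=H_k$.

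Every vertex but $A$ also has an upper neighbor. So, by the same argument, loops in the $\widetilde\Pi^+_{v_j}$ with $j\ge k$ generate $H_1(X)$, where $X$ is the preimage of $\{h\ge t_k\}$.

Next we show that $H_k\to H_1(M^k)$ is injective. Suppose that a cycle below $t_k$ bounds a $2$-chain in $M^k$. The part of the chain in $X$ has zero intersection with a generating set of $H_1(X)$. By Lefschetz duality it vanishes in $H_2(X,\partial X)$. So it can be replaced by a chain in $\partial X$, and the cycle vanishes in $H_k$.

It follows that $\tilde\rho(k,k)-\tilde\rho(k-1,k)=g_k$. Between $t_{k-1}$ and $t_k$ the maxima of $\gamma_L$ precede the minima. Hence $g_k$ is exactly the number of minima at $v_k$, less one when $k=1$, and the sum is $\beta(L)-1$.
\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{gap} and \ref{trunk}}
We make the choices in this order: $m,n$ and $\delta$, then a large even $s$, then the $\ell_v$ by Lemma \ref{tune}, and last the tangles by Lemma \ref{choose}. None of them depends on $K_2$.

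Let $\gamma$ be a thin position of $K$ or $K\# K_2$. By Lemma \ref{model}, $w(\gamma)\le W$. By Propositions \ref{level} and \ref{lower}, we may assume that $\gamma$ is levelled, with a layout $L$ of type I or II, and dominates the sequence of $L$. The position $\gamma_L$ dominates the same sequence. So by Lemma \ref{squares}(1), $w(\gamma)\ge w(L)$, and in case of equality $\gamma$ has the same height, trunk and number of maxima as $\gamma_L$. In particular
\[
w(K)=\min\{\WI,\WII\}.
\]
This tends to infinity with $s$, so each construction below gives infinitely many knots.

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=a-6$, $n=b-6$ and $\delta=4$. If $\gamma$ is a thin position of $K$, then $L$ is optimal of type I and $w(\gamma)=w(L)$. By Lemma \ref{tune}(1), $ht(\gamma)=a$.

Let $\gamma$ be a thin position of $K\# K_2$. By Lemma \ref{model}(2), $w(\gamma)\le\WII=\WI+4$. If $L$ were of type I, Proposition \ref{summand} and Lemma \ref{squares}(3) would give $w(\gamma)\ge\WI+6$. So $L$ is optimal of type II and $w(\gamma)=w(L)$. Hence $ht(\gamma)=b$.
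\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Take $m=a-6$, $n=b-6$ and $\delta=0$. The optimal layouts of both types give thin positions of $K$, of heights $a$ and $b$. Every thin position has one of these two heights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trunk}]
Take $m=n=0$ and $\delta=-4$. Every thin position $\gamma$ of $K$ has the trunk and the number of maxima of $\gamma_L$ for an optimal $L$ of type II. We compare it with an optimal layout of type I. Since $\lambda_P$ is larger than every other $\lambda_v$, the largest level is at $P$ in both types when $s$ is large. By \eqref{table} and Lemma \ref{tune}(2),
\[
trunk(\gamma)\ge trunk(K)+2s+2,\qquad\beta(\gamma)\ge\beta(K)+s+2.
\]
It suffices to take $s\ge r$.
\end{proof}

\section{Remarks}

\subsection{Width of the connected sums}
If $w(K\# K_2)=w(K)$, then \cite[Theorem 2.2]{BO} gives $ht(K\# K_2)\le ht(K)$ and $ht_{\min}(K\# K_2)\ge ht_{\min}(K)$. The knots in our proof of Theorem \ref{main} satisfy $w(K\# K_2)=w(K)+4$, which lies strictly between the two bounds in \eqref{widthsum}. So that theorem has no analogue once the widths are allowed to differ by $4$.

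\subsection{Other versions of thin position}
Section 3.1 of \cite{BO} compares thin positions with minimal critical positions, which minimize $\beta$, and with ordered thin positions, which minimize the decreasing list of thick levels lexicographically. An ordered thin position attains the trunk. Hence, for the knots of Theorem \ref{trunk} with $r>0$, no thin position is of either kind.

\subsection{Knots of small height}
The number $6$ in Theorems \ref{main} and \ref{gap} is the number of big vertices, and it is not optimal in every case: Theorem \ref{old} realizes $(a,b)=(3,3)$. On the other hand, every thin position of a composite knot has at least two thick spheres (\cite[Theorem 4.1]{RS}), so $b\ge2$ is necessary in Theorem \ref{main}. We do not know whether every pair with $a\ge1$ and $b\ge2$ occurs.

\end{document}
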